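\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathsf{E}}
\newcommand\one{\mathbf{1}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{Universal lower bounds for the relative volume entropy in $2+1$-dimensional cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We bound the relative volume entropy from below for $2+1$-dimensional cosmologies with $\Lambda>0$ and comoving point particles, in arbitrary position on any closed oriented surface. A first bound shows that growth at least like $\log n$, previously observed in two special families, occurs whenever $n$ particles of mass $-2\pi$ lie on a curve. A second bound is an explicit positive floor depending only on the lightest mass. For mass $-2\pi$ on the sphere or torus it equals $11\log2-5\log3-2=0.1315\ldots$, and we construct universes with arbitrarily many particles whose entropy is within two percent of this value.
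\end{abstract}

\section{Introduction}
How homogeneous can a universe be if its matter comes in particles? Does every new particle make space harder to describe? Or can many evenly spread particles imitate a smooth geometry as closely as we like? We answer these questions in $2+1$ dimensions, measuring inhomogeneity by the relative volume entropy of Akerblom and Cornelissen \cite{AC}.\footnote{A Kullback-Leibler divergence of the matter density was proposed earlier by Hosoya, Buchert and Morita \cite{HBM}; see also \cite{Li}.}

The setting is that of \cite{DJ,AC}. Let $X$ be a compact connected Riemann surface with a nonempty finite set $P=\{p_j\}$ of particles, of nonzero masses $m_j<2\pi$. In units where $\Lambda=1$, the metric $-dt^2+\cosh^2\!t\;\rho\,|dz|^2$ on $\R_t\times X$ solves the Einstein equation when
\begin{equation}\label{liouville}
\Delta\log\sqrt\rho+\rho=-\sum_j m_j\delta_{p_j}.
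\end{equation}
Thus $\rho|dz|^2$ has curvature one off $P$, and near $p_j$ the density $\rho$ is $|z-p_j|^{-m_j/\pi}$ times a positive continuous function. Write
$$
\mu=\rho\,d^2x,\qquad V=\mu(X)=2\pi\chi-\sum_jm_j,\qquad M=\sum_j|m_j|,
$$
where $\chi$ is the Euler characteristic. A \emph{background} is a smooth conformal metric $\rho_0|dz|^2$ on $X$ of unit area, with area measure $\nu$. The relative volume entropy is the time-independent number
$$
\E=\int_X d^2x\,\tilde\rho\log(\tilde\rho/\rho_0),\qquad\tilde\rho=\rho/V.
$$

In \cite{AC} it is shown that $\E=\log n+2\log2-2+o(1)$ for one family of solutions on the sphere, with $n-1$ particles of mass $-2\pi$ at each pole. Numerical integration suggested the same values for a row of $n$ particles on a torus. From this the authors inferred that $\E$ grows with the number of particles, regardless of topology. We know of no lower bound for general configurations beyond $\E>0$, and we prove two.

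\medskip\noindent
\textbf{(A)} \emph{Let $I=\int_X d\nu/\mathrm{dist}(\cdot,P)$, with distance measured in the background. Every solution of \eqref{liouville} satisfies
\begin{equation}\label{A}
\E\ge\log V-2\log I-2\log\log(3+M)-C,
\end{equation}
where $C$ depends only on $X$ and the background.}

\medskip
In particular, for $n\ge3$ particles of mass $-2\pi$ placed anywhere on a fixed curve of finite length, coincidences allowed,
\begin{equation}\label{curve}
\E\ge\log n-4\log\log n-C.
\end{equation}
On a fixed set whose $\varepsilon$-neighborhoods have area $O(\varepsilon^{2-D})$, with $1<D<2$, the bound is $(2/D-1)\log n-2\log\log n-C$. The logarithmic law therefore needs neither symmetry nor a special topology.

For evenly spread particles of mass $-2\pi$, \eqref{A} says nothing, and the second bound takes over.

\medskip\noindent
\textbf{(B)} \emph{Let $\beta>0$ and suppose that $m_j\le-2\pi\beta$ for all $j$. Over the round sphere and over any flat torus, every solution satisfies
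\begin{equation}\label{B}
\E\ge\E_*(\beta)=\log(1+\beta)+\Big(1+\frac4\beta\Big)\log\frac{2+2\beta}{2+\beta}-2>0.
\end{equation}
Over any other background, in any genus, $\E\ge\E_*(\beta)-C/\sqrt M$, where $C$ depends only on $\beta$, $X$ and the background.}

\medskip
There is a corresponding floor for positive masses, given in \eqref{positive}. For the mass used in \cite{AC}, the constant in \eqref{B} is nearly optimal.

\medskip\noindent
\textbf{(C)} \emph{Over the round sphere, and over the hexagonal torus, the infimum of $\E$ among solutions with at least $n$ particles, all of mass $-2\pi$, lies between
$$
\E_*(1)=\log\frac{2^{11}}{3^5}-2=0.1315\ldots\quad\text{and}\quad
\E_\triangle=\log\frac{\Gamma(1/6)^2}{2\,\Gamma(2/3)^2}-2=0.1340\ldots,
$$
for every $n\ge1$.}

\medskip
So the number of particles alone does not force the entropy to grow, but no arrangement of them brings it close to zero. We also determine the asymptotics of the torus family of \cite{AC}, and find that its agreement with the sphere is close but not exact.

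The proofs start from two observations:
\begin{itemize}
\item Away from the particles, a curvature one metric has a holomorphic Schwarzian. We show that it controls $\int\!\sqrt\rho\,d^2x$ with only a logarithmic loss.\footnote{Bounding this integral by the degree of a polynomial developing map is Littlewood's problem; see \cite{BIPS} for its present state. Our bound uses the positions of the singular points instead.}
\item In the geometry of the solution itself, the equation for $\log(\rho/\rho_0)$ is linear, apart from the curvature of the background. We compare its solution with that of a single round cell containing one particle.\footnote{This is the cell of Wigner and Seitz. For the energy of jellium it gives a rigorous lower bound, by a different argument of Lieb and Narnhofer \cite{LN}.}
\end{itemize}

\section{Bounds on relative volume entropies}
We prove (A) in Sections \ref{Disc} and \ref{Log}, and (B) in Sections \ref{Cell} and \ref{Floor}. Throughout, $\av{\cdot}$ is the average with respect to $\mu$. Laplacians on $X$ are read as measures, so that they are conformally invariant, as are Dirichlet integrals. If $K_0$ is the curvature of the background, then $u=\log(\rho_0/\tilde\rho)$ satisfies
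\begin{equation}\label{u}
\Delta u=2\mu-2K_0\nu+2\sum_jm_j\delta_{p_j},\qquad \av{e^u}=1,\qquad\E=-\av u.
\end{equation}

\subsection{Discs without particles}\label{Disc}
Let $\rho$ solve \eqref{liouville} without sources on $D_9$, where $D_r=\{|z|<r\}$. By Liouville's formula,
$$
\rho=\rho_f=\frac{4|f'|^2}{(1+|f|^2)^2}
$$
for a locally univalent meromorphic $f$. Put $\alpha=-\frac12\partial\log\rho$ and $q=\partial\alpha+\alpha^2$. Then $\bar\partial\alpha=\rho/4$, so $q$ is holomorphic; the Schwarzian of $f$ is $-2q$. We claim that, \emph{with an absolute constant $C$,}
\begin{equation}\label{local}
\int_{D_1}\sqrt\rho\,d^2x\le C\log\Big(2+\int_{D_9}|q|^{1/2}d^2x\Big).
\end{equation}

If $|q|\le1$ on $D_2$, the Schwarzian is bounded by $2(1-|z|^2)^{-2}$ on $D_1$, so $f$ is univalent there by Nehari's theorem \cite{Nehari}. Then $\int_{D_1}\rho\le4\pi$, and \eqref{local} follows from Cauchy-Schwarz. Assume from now on that $|q(z_0)|>1$ at some $z_0\in D_2$.

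We shall bound $\sqrt\rho$ by a divergence. Off the zeros of $q$, let $s=\pm\sqrt q$ and
$$
T=|\alpha+s|+|\alpha-s|,\qquad W=\frac{3\alpha+q\bar\alpha/|q|}{2T},\qquad Y=\frac{\bar\alpha\sqrt\rho}{T^2+\rho}.
$$
These do not depend on the sign of $s$, and
\begin{equation}\label{T}
T\ge2\max(|\alpha|,|s|),\qquad T^2=2\big(|\alpha|^2+|q|+|\partial\alpha|\big)\le4|\alpha|^2+4|\partial\alpha|.
\end{equation}
So $W$ and $Y$ are bounded and locally Lipschitz. The real-analytic function $\partial\alpha$ is nonzero almost everywhere, since $\alpha^2\equiv q$ would contradict $\bar\partial\alpha>0$. We compute at such points, and abbreviate $G=(|\partial\alpha|+|\bar\partial\alpha|)/T$.

By \eqref{T}, the terms of $\bar\partial W$ in which the derivative falls on $q$ or $s$ are $O(|q'/q|)$. For the other terms, hold $s$ fixed and write $\alpha=s\cosh w$, with $w=w_1+iw_2$ and $S=\sinh w$. Then
$$
T=2|s|\cosh w_1,\qquad\partial\alpha=-s^2S^2,\qquad W=\frac s{|s|}F,
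$$
where $F=\cos w_2+\frac i2\tanh w_1\sin w_2$. Since $\bar\partial w=\rho/(4sS)$ and $\partial w=-sS$, these terms add up to
$$
\frac{\rho}{4|s||S|^2}\,F_w\bar S-|s|\,F_{\bar w}\bar S.
$$
The real parts of $F_w\bar S$ and $-F_{\bar w}\bar S$ are, respectively,
$$
\frac{\frac12\sinh^2w_1\cos^2w_2+(\cosh^2w_1\pm\frac12)\sin^2w_2}{2\cosh w_1}\ \ge\ \frac{|S|^2}{4\cosh w_1},
$$
because $|S|^2=\sinh^2w_1+\sin^2w_2$. Consequently,
\begin{equation}\label{W}
\re\bar\partial W\ge G/2-C|q'/q|.
\end{equation}

Next, $\partial\sqrt\rho=-\alpha\sqrt\rho$ gives
$$
-\re\partial Y=\frac{|\alpha|^2(T^2-\rho)}{(T^2+\rho)^2}\sqrt\rho+O\big(G+|q'/q|\big).
$$
The first term on the right is always $O(\sqrt\rho)$. If $\rho\ge T^2/2$ or $|\partial\alpha|\ge T^2/16$, then $\sqrt\rho\le(\rho+T^2)/(2T)\le CG$. Otherwise $|\alpha|^2\ge3T^2/16$ by \eqref{T}, and the first term is at least $\sqrt\rho/24$. In both cases \eqref{W} yields
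$$
\sqrt\rho\le\re\big(C_1\bar\partial W-24\,\partial Y\big)+C_2|q'/q|,
$$
with absolute constants $C_1,C_2$. Integrate against a nonnegative cutoff supported in $D_2$ and equal to one on $D_1$. Small circles around the zeros of $q$ contribute nothing in the limit, as $W$ and $Y$ are bounded. Hence
$$
\int_{D_1}\sqrt\rho\le C+C\int_{D_2}|q'/q|.
$$

Let $Q=\sup_{D_8}|q|$ and apply the Poisson-Jensen formula on $|z-z_0|<6$. It shows that $q$ has $O(\log Q)$ zeros $z_i$ in $|z-z_0|<5$, and that $q'/q=\sum_i(z-z_i)^{-1}+O(1+\log Q)$ on $D_2$. The last integral is therefore $O(1+\log Q)$. Finally, $Q^{1/2}\le\pi^{-1}\int_{D_9}|q|^{1/2}$ by subharmonicity. This proves \eqref{local}.

\subsection{The logarithmic law}\label{Log}
Fix finitely many relatively compact coordinate charts covering $X$. By \eqref{u}, the measure $\Delta u$ has total variation $O(1+M)$. The Green representation gives $\|\nabla u\|_{L^1}=O(1+M)$. The Calder\'on-Zygmund theorem \cite{Stein} gives the same bound in weak $L^1$ for the pointwise second derivatives, so that $\int|\nabla^2u|^{1/2}=O(\sqrt{1+M})$. In each chart $\alpha-\frac12\partial u$ is a fixed smooth function, and hence
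$$
\int|q|^{1/2}d^2x\le C(1+M).
$$

Take a Whitney covering of $X\setminus P$ by coordinate discs, with radii $r_i$ comparable to their distances from $P$, whose ninefold enlargements lie in the charts, avoid $P$, and have bounded overlap. Then $C^{-1}\le\sum r_i\le CI$. Let $b_i$ be the integral of $|q|^{1/2}$ over the $i$th enlarged disc. Rescaling \eqref{local} and using the concavity of the logarithm, we get
$$
\int_X\sqrt{\rho\rho_0}\,d^2x\le C\sum_ir_i\log\Big(2+\frac{b_i}{r_i}\Big)\le C\Big(\sum_ir_i\Big)\log\Big(2+\frac{\sum b_i}{\sum r_i}\Big),
$$
which is at most $CI\log(3+M)$. Jensen's inequality gives $\E\ge-2\log\int\!\sqrt{\tilde\rho\rho_0}\,d^2x$, and \eqref{A} follows.

For the special cases in the Introduction, write
$$
I=\int_0^\infty\nu\{\mathrm{dist}(\cdot,P)<\varepsilon\}\,\frac{d\varepsilon}{\varepsilon^2}
$$
and bound the area by $C\min(n\varepsilon^2,\varepsilon^{2-D},1)$. This gives $I\le C\log n$ for $D=1$, and $I\le Cn^{1-1/D}$ for $1<D\le2$.

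\subsection{Comparison with a single cell}\label{Cell}
We treat both signs of the mass at once. Suppose that $m_j=-2\pi\beta\theta_j$, with $\beta>-1$, $\beta\ne0$ and all $\theta_j\ge1$. Put
$$
\delta_P=\sum_j\theta_j\delta_{p_j},\quad N=\sum_j\theta_j,\quad A=\frac VN=2\pi\beta+\frac{2\pi\chi}N,\quad\omega=4\pi(1+\beta).
$$
A sphere of curvature one cannot have exactly one conical point \cite{Troyanov}. Thus $\chi\le N$, and $A\le\omega/2$. In this subsection, distances and pointwise derivatives refer to the metric $\rho|dz|^2$.

Let $k_0=1/A$, and define the potential $U$ of the particles by
$$
\Delta U=k_0\mu-\delta_P,\qquad\min U=0.
$$
The model cell is a disc of curvature one and area $A$, centered at a conical point of angle $\omega/2$. In the cell, the circle enclosing area $x$ has squared length $\sigma(x)=x(\omega-x)$. For $k\ge k_0$ and $a=1/k$, let
$$
Z_k(x)=\int_x^a\frac{1-kx'}{\sigma(x')}\,dx'\quad(0<x\le a),\qquad Z_k(x)=0\quad(x\ge a).
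$$
The potential of the cell, as a function of $t=x/A\in(0,1)$ and with its mean subtracted, is
\begin{equation}\label{UA}
U_A(t)=Z_{k_0}(At)-\mathrm{const},\qquad U_A'(t)=-\frac{1-t}{t(\omega-At)},\qquad\int_0^1U_A=0.
\end{equation}
We show that $U$ is at least as spread out as $U_A$: \emph{For every $t\in(0,1)$ there is a set $\Omega$ with $\mu(\Omega)=tV$ and}
\begin{equation}\label{major}
\frac1{\mu(\Omega)}\int_\Omega\big(U-\av U\big)\,d\mu\ \ge\ \frac1t\int_0^tU_A.
\end{equation}

\subsubsection{The sets}
We obtain $\Omega$ by spreading $\delta_P$ out to density $k>k_0$, an operation known as partial balayage \cite{GR}. Let $y_k$ minimize $\frac12\int|\nabla y|^2-(k-k_0)\int y\,d\mu$ among $y\in H^1(X)$ with $y\le U$. By the standard theory of the obstacle problem \cite{KS}, $y_k$ is continuous on $X$ and $C^1$ off $P$, and $v_k=U-y_k\ge0$ satisfies\footnote{The poles of $U$ are harmless. With the obstacle $\min(U,h)$ one has $-k_0\mu\le-\Delta y\le(k-k_0)\mu$ and $\min y\le0$. As $\rho\in L^p$ for some $p>1$, this bounds $y$ from above independently of $h$, so the truncation is inactive for large $h$.}
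\begin{equation}\label{obstacle}
\Delta v_k=k\one_{\Omega_k}\mu-\delta_P,\qquad\Omega_k=\{v_k>0\}\supset P.
\end{equation}
In particular $\mu(\Omega_k)=Na$, which corresponds to $t=a/A$. We also set $v_{k_0}=U$ and $y_{k_0}=0$. No regularity of $\partial\Omega_k$ will be needed.

Recall that a subharmonic function on $X\setminus P$ which is bounded above is constant. If $k_0\le l<k$, then $v_k-v_l$ is strictly subharmonic where it is positive. Its positive part is therefore constant, and so zero. Thus $v_k\le v_l$ and $\Omega_k\subset\Omega_l$.

Now fix $k>k_0$ and drop the index. Let $r$ be the distance to $P$, and put
$$
B=Z\Big(\frac\omega2\big(1-\cos\min(r,\pi/2)\big)\Big).
$$
A shortest path to $P$ has no particle in its interior, so the Laplacian comparison $\Delta r\le\cot r$ holds weakly off $P$ \cite{Calabi}. Since $Z$ decreases and $(\sigma Z')'=k$, we get $\Delta B\ge k\mu$ on $\{B>0\}\setminus P$. In a coordinate centered at $p_j$,
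$$
B=-\frac{1+\beta\theta_j}{1+\beta}\,\frac{\log|z|}{2\pi}+O(1),\qquad v=-\theta_j\frac{\log|z|}{2\pi}+O(1).
$$
As $\theta_j\ge1$, the subharmonic function $(B-v)_+$ is bounded above, and hence constant. If the constant were positive, we would have $0=\Delta(B-v)\ge k\one_{\{v=0\}}\mu$, contradicting $\mu(\Omega)<V$. Therefore
\begin{equation}\label{barrier}
v\ge B.
\end{equation}

\subsubsection{A gradient estimate}
Define $\xi:\Omega\to[0,a)$ by $v=Z(\xi)$, with $\xi=0$ on $P$. We claim that
\begin{equation}\label{grad}
|\nabla\xi|^2\le\sigma(\xi).
\end{equation}
The proof is a maximum principle argument in the manner of Modica and Kr\"oger \cite{Modica,Kroger}.

Define $\Phi$ on $(0,\infty)$ by $\Phi(Z(x))=(1-kx)^2/\sigma(x)$, so that \eqref{grad} reads $|\nabla v|^2\le\Phi(v)$. Differentiation gives
$$
\Phi'=2k+(1-kx)\frac{\sigma'}\sigma,\qquad\Phi\Phi''=(\Phi'-k)(\Phi'-2k)+2\Phi.
$$
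From $a\le\omega/2$ we have $k\sigma'\ge2(1-kx)$. So $\Phi$ is increasing, and $3k\Phi'-2\Phi\ge6k^2$.

For $\varepsilon>0$, consider the ratio $|\nabla v|^2/\Phi(v+\varepsilon)$. It is continuous off $P$ and vanishes outside $\Omega$. Near $p_j$,
$$
|\nabla v|^2=(1+o(1))\frac{\theta_j^2}{4\pi^2|z|^2\rho}.
$$
If $\theta_j=1$, both this and $\Phi(B)$ are asymptotic to $4/(\omega r)^2$, so by \eqref{barrier} the ratio has upper limit at most one. If $\theta_j>1$, the ratio is $O(|z|^{2\theta_j-2})$, since $\Phi(v)$ is comparable to $e^{\omega v}$ for large $v$.

Suppose that the supremum $\lambda$ of the ratio exceeds one. It is then attained in $\Omega\setminus P$, where $v$ is smooth with Laplacian $k$. At that point $|\nabla v|^2-\lambda\Phi(v+\varepsilon)$ has a maximum and $\nabla v\neq0$. So the Hessian of $v$ has eigenvalues $\lambda\Phi'/2$ and $k-\lambda\Phi'/2$, where $\Phi$ and its derivatives are evaluated at $v+\varepsilon$. Bochner's formula in curvature one gives
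\begin{align*}
\Delta\big(|\nabla v|^2-\lambda\Phi\big)&=\tfrac12\lambda^2\Phi'^2+2\big(k-\tfrac12\lambda\Phi'\big)^2+2\lambda\Phi-\lambda k\Phi'-\lambda^2\Phi\Phi''\\
&=(\lambda-1)\big[\lambda(3k\Phi'-2\Phi)-2k^2(\lambda+1)\big]>0.
\end{align*}
This is impossible at a maximum. Letting $\varepsilon\to0$ proves \eqref{grad}.

We next deduce a statement about areas. Fix $x\in(0,a)$, and test \eqref{obstacle} with the function $\psi$ that equals $(x-\xi)/(a-\xi)$ on $\{\xi<x\}$ and zero elsewhere. It equals $kx$ on $P$. On $\{\xi<x\}$,
$$
\nabla\psi\cdot\nabla v=k\,\frac{a-x}{a-\xi}\,\frac{|\nabla\xi|^2}{\sigma(\xi)}\le k(1-\psi).
$$
Hence $kNx-k\int\psi\,d\mu\le k\int_{\{\xi<x\}}(1-\psi)\,d\mu$, that is, $\mu\{\xi<x\}\ge Nx$. Since $\mu(\Omega)=Na$, it follows that
\begin{equation}\label{dom}
\int_\Omega g(\xi)\,d\mu\ge N\int_0^ag(x)\,dx\qquad\text{for every decreasing integrable }g.
\end{equation}

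\subsubsection{Varying the density}
Let $k_0\le l<k$ and $\eta=v_l-v_k\ge0$. Then $-\Delta\eta=(k\one_{\Omega_k}-l\one_{\Omega_l})\mu$, which is at most $(k-l)\mu$, with equality on $\Omega_k$. So, for any $h\in H^1(X)$ vanishing off $\Omega_k$, expanding $\int|\nabla(\eta-(k-l)h)|^2\ge0$ gives
$$
(k-l)\int\eta\,d\mu\ge\int|\nabla\eta|^2\ge(k-l)^2\int\big(2h-|\nabla h|^2\big)\,d\mu.
$$
Choose $h=\int_\xi^ax\,dx/\sigma(x)$ on $\Omega_k$. It extends continuously by zero, and $|\nabla h|^2\le\xi/(\omega-\xi)$ by \eqref{grad}, so it is admissible. As $2h-\xi/(\omega-\xi)$ is a decreasing function of $\xi$, \eqref{dom} yields
$$
\int\eta\,d\mu\ge(k-l)NJ(k),\qquad J(k)=\int_0^{1/k}\frac{x^2}{\sigma(x)}\,dx.
$$

Put $\mathcal D(k)=\int|\nabla y_k|^2$. We have $y_k=y_l+\eta$ and $-\Delta y_l=(l\one_{\Omega_l}-k_0)\mu$, and $\eta$ vanishes off $\Omega_l$. Therefore
$$
\mathcal D(k)-\mathcal D(l)\ge2(l-k_0)\int\eta\,d\mu\ge2N(l-k_0)(k-l)J(k).
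$$
Sum this over ever finer partitions of $[k_0,k]$. With $c(x)=\min(kx,1)$, the result is
\begin{equation}\label{one}
\frac{\mathcal D(k)}N\ge2\int_{k_0}^k(l-k_0)J(l)\,dl=\int_0^A\frac{(c-k_0x)^2}\sigma\,dx.
\end{equation}
Taking $g=Z_k$ in \eqref{dom} gives
\begin{equation}\label{two}
\frac{k-k_0}N\int v_k\,d\mu\ge\int_0^A\frac{(c-k_0x)(1-c)}\sigma\,dx\ge0.
\end{equation}
For $\Omega=\Omega_k$, since $U=y_k+v_k$, the left side of \eqref{major} is
\begin{equation}\label{split}
\frac1N\int(k\one_{\Omega_k}-k_0)\,U\,d\mu=\frac{\mathcal D(k)}N+\frac{k-k_0}N\int v_k\,d\mu.
\end{equation}
After an integration by parts, the right side of \eqref{major} is
$$
\int_0^A(k\one_{\{x<a\}}-k_0)Z_{k_0}\,dx=\int_0^A\frac{(c-k_0x)(1-k_0x)}\sigma\,dx.
$$
This is the sum of the integrals over $(0,A)$ in \eqref{one} and \eqref{two}, which proves \eqref{major}.

\subsection{The entropy floor}\label{Floor}
We use the majorization theorem of Hardy, Littlewood and P\'olya \cite{MOA} in the following form. Let $g_1,g_2$ be integrable on probability spaces, and let their decreasing rearrangements satisfy $\int_0^tg_1^*\ge\int_0^tg_2^*$ for all $t$. Then $\int\Psi(g_1)\ge\int\Psi(g_2)$ for increasing convex $\Psi$, and for all convex $\Psi$ if the means agree. So \eqref{major} implies
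\begin{equation}\label{convex}
\log\av{e^{4\pi\beta(U-\av U)}}\ge\mathcal E(A,1),\qquad\mathcal E(A,\lambda):=\log\int_0^1e^{4\pi\beta\lambda U_A}\,dt.
\end{equation}
By \eqref{UA}, $U_{A'}-U_A$ is decreasing with mean zero when $A'>A$. The same theorem then shows that $\mathcal E(A,1)$ increases with $A$. It is strictly positive by Jensen's inequality.

Let $b=\beta/(1+\beta)$. For $\beta>0$ and $A=2\pi\beta$, the function $e^{4\pi\beta U_A}$ is proportional to
\begin{equation}\label{profile}
\tau^{-b}(1-\tau)^{b-2}=\frac1{1-b}\frac d{d\tau}\Big(\frac\tau{1-\tau}\Big)^{1-b},\qquad\tau=\frac{bt}2.
\end{equation}
The mean of \eqref{profile} is $(b/2)^{-b}(1-b/2)^{b-1}/(1-b)$, which is $1+\beta/2$ times its value at $t=1$. The mean of its logarithm is $2-b\log(b/2)+b^{-1}(2-b)^2\log(1-b/2)$. Hence
$$
\mathcal E(2\pi\beta,1)=-\log(1-b)-\Big(\frac4b-3\Big)\log\Big(1-\frac b2\Big)-2=\E_*(\beta).
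$$

It remains to pass from $U$ to $u$. By \eqref{u}, $\E=\log\av{e^{u-\av u}}$, and the difference $\phi=u-4\pi\beta U$ satisfies
\begin{equation}\label{phi}
\Delta\phi=4\pi\chi\,\mu/V-2K_0\nu.
\end{equation}
In particular $\phi$ is continuous and lies in $H^1(X)$. We shall use the Moser-Trudinger inequality \cite{Fontana},
\begin{equation}\label{MT}
\log\int e^\psi d\nu\le\int\psi\,d\nu+\frac1{16\pi}\int|\nabla\psi|^2+C\qquad(\psi\in H^1(X)).
\end{equation}
On the round sphere it holds with $C=0$, by Onofri's theorem \cite{Onofri}.

\subsubsection{The torus}
Over a flat torus, $\phi$ is constant and $A=2\pi\beta$. So \eqref{convex} is exactly \eqref{B}.

\subsubsection{The sphere}
Over the round sphere, $\Delta\phi=8\pi(\mu/V-\nu)$, and so $\int|\nabla\phi|^2=8\pi(\int\phi\,d\nu-\av\phi)$. By \eqref{u} and Onofri's inequality,
$$
\log\av{e^{4\pi\beta(U-\av U)}}=\E+\av\phi+\log\int e^{-\phi}d\nu\le\E-\frac1{16\pi}\int|\nabla\phi|^2.
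$$
Thus $\E\ge\mathcal E(A,1)$. For $\beta>0$ this proves \eqref{B}, because $A>2\pi\beta$.

If all masses are positive, $X$ must be a sphere. Letting $A$ decrease to zero in \eqref{UA}, we find: \emph{If $-1<\beta<0$ and $m_j\ge2\pi|\beta|$ for all $j$, then over the round sphere}
\begin{equation}\label{positive}
\E\ge\frac32|b|+\log\int_0^1(te^{-t})^{|b|}dt>0.
\end{equation}

\subsubsection{Other backgrounds}
Let $\beta>0$. Add a constant to $\phi$ so that $\int\phi\,d\nu=0$, and write $\|\phi\|^2=\int|\nabla\phi|^2$. For real $\lambda$, Jensen's inequality and \eqref{MT} give
$$
\lambda\av\phi-\E\le\log\int e^{\lambda\phi}d\nu\le C+\frac{\lambda^2\|\phi\|^2}{16\pi}.
$$
Optimizing in $\lambda$, we get $|\av\phi|\le C\sqrt{1+\E}\,\|\phi\|$. Testing \eqref{phi} with $\phi$ and using the Poincar\'e inequality now shows that $\|\phi\|^2\le C(1+\E)$.

For $0<\varepsilon<1$, the average of $\phi-\av\phi$ over $\Omega_k$ is
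$$
\frac1N\int\nabla y_k\cdot\nabla\phi\ \ge\ -4\pi\beta\varepsilon\,\frac{\mathcal D(k)}N-\frac{\|\phi\|^2}{16\pi\beta\varepsilon N}.
$$
Add $4\pi\beta$ times \eqref{split}, and apply \eqref{one} and \eqref{two}. The average of $u-\av u$ over $\Omega_k$ is then at least
$$
\frac{4\pi\beta(1-\varepsilon)}t\int_0^tU_A-\frac{C(1+\E)}{\varepsilon N}.
$$
The error does not depend on $t$, so majorization gives
$$
\E\ge\mathcal E(A,1-\varepsilon)-\frac{C(1+\E)}{\varepsilon N}.
$$
Since $b<1$, the function $\mathcal E$ is smooth near $(2\pi\beta,1)$, and $A-2\pi\beta=O(1/N)$. We may assume that $N$ is large and $\E\le\E_*(\beta)$. Choosing $\varepsilon=N^{-1/2}$ and recalling that $M=2\pi\beta N$ completes the proof of (B).

\section{Examples}
Here we test (A) on rows of particles (Section \ref{Rows}), prove (C) (Section \ref{Tri}), and apply the cell comparison to rational functions (Section \ref{Rat}). Each simple critical point of $f$ is a particle of mass $-2\pi$ for $\rho_f$.

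\subsection{Rows of particles}\label{Rows}
Consider the quotient of theta functions
$$
f_n(z)=\sum_{m\text{ odd}}e^{-\pi n(z-m)^2/2}\Big/\sum_{m\text{ even}}e^{-\pi n(z-m)^2/2}.
$$
It is even, with $f_n(z+1)=1/f_n(z)$ and $f_n(z+i/n)=-f_n(z)$. It has degree two for the lattice $2\Z+(2i/n)\Z$, so its critical points are simple and form the lattice $\Z+(i/n)\Z$. Thus $\rho_n=\rho_{f_n}$ describes a row of $n$ particles on $\C/(\Z+i\Z)$. A flat torus carries exactly one solution with a single particle of mass $-2\pi$ \cite{LW}. Hence these are the solutions studied in \cite{AC}, and $\rho_1$ is that of Olesen.

Write $z=x+iy$. Uniformly for $|x|\le3/4$,
$$
f_n(z)=e^{\pi n(z-1/2)}(1+o(1))+e^{-\pi n(z+1/2)}(1+o(1)).
$$
Since $V=2\pi n$, Cauchy's estimates give $\tilde\rho_n\le Cne^{-2\pi n(1/2-|x|)}$ for $|x|\le1/2$. They also give $\tilde\rho_n/n\to\frac\pi2\cosh^{-2}t$ when $t=\pi n(x-1/2)$ is fixed. By dominated convergence, the entropy over the flat background is
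\begin{equation}\label{row}
\log\frac{\pi n}2-\int_\R\frac{\log\cosh t}{\cosh^2t}\,dt+o(1)=\log(2\pi n)-2+o(1).
\end{equation}
So the leading term of \eqref{curve} is sharp. More generally, $f_n(jz)$ gives $j^2n$ particles with the same entropy and $I\le Cj\log(2n)$. For all $j$ and $n$, then, \eqref{A} is an equality up to $O(\log\log(3+M))$.

In \cite{AC} the reference density is $\tilde\rho_1$. Since $\tilde\rho_n$ concentrates on the line $x=1/2$, we must subtract $\int_0^1\log\tilde\rho_1(\frac12+iy)\,dy$ from \eqref{row}. On this line $|f_1|=1$ by symmetry, so $\tilde\rho_1=|f_1'|^2/(2\pi)$. The entropy of $\tilde\rho_n$ relative to $\tilde\rho_1$ is therefore
$$
\log n+2\log2-2+\kappa+o(1),\qquad\kappa=-2\int_0^1\log\frac{|f_1'(\frac12+iy)|}\pi\,dy.
$$
The argument of $f_1$ is monotone along the line. Over a unit interval it changes by an odd multiple of $\pi$, which must be $\pm\pi$ as the degree is two. So $|f_1'|$ has mean $\pi$ there. It is not constant, since $f_1$ is not an exponential, and Jensen's inequality gives $\kappa>0$. \emph{The torus family does grow like $\log n$, but for large $n$ its entropy exceeds that of the spherical family, by an amount tending to $\kappa$.}

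\subsection{The triangular lattice}\label{Tri}
The lower bound in (C) is the case $\beta=1$ of (B). We now construct solutions that give the upper bound.

\subsubsection{The torus}
Let $f$ be the equianharmonic elliptic function with $f'^2=f^3-2^{-3/2}$. Its critical values are the vertices of a regular tetrahedron.\footnote{This function is extremal in the covering theorem of Bonk and Eremenko \cite{BoE}.} Its period lattice is triangular, with side
$$
\ell=2\int_{1/\sqrt2}^\infty\frac{dw}{\sqrt{w^3-2^{-3/2}}}=\frac{2^{5/4}\sqrt\pi\,\Gamma(1/6)}{3\,\Gamma(2/3)},
$$
and $V=8\pi$. The map $f$ pushes $\mu/V$ forward to the uniform measure on the sphere. For that measure, $\log|w-w_0|$ has mean $\frac12\log(1+|w_0|^2)$ and $\log(1+|w|^2)$ has mean one. Hence $\av{\log\rho_f}=\log4+\frac32\log\frac32-2$, and
$$
\E=\av{\log\rho_f}+\log\frac{\sqrt3\,\ell^2/2}{8\pi}=\E_\triangle.
$$
Replacing $f(z)$ by $f(jz)$ puts $4j^2$ particles on the same torus without changing $\E$.

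\subsubsection{The sphere}
We cover the sphere with patches of this lattice.\footnote{Rational approximations of elliptic functions were used by Hayman in Littlewood's problem; see \cite{BE}.} Let $\zeta=e^{2\pi i/3}$ and $L=(1-\zeta)\Z[\zeta]$, and put
$$
g(z)=\frac1{z(1-z^3)}=\frac1z-\frac13\sum_{m=0}^2\frac1{z-\zeta^m},\qquad H(z)=\sum_{\lambda\in L}g(z-\lambda).
$$
The sum converges absolutely. It has simple poles on $L$ and $1+L$, so $H$ is elliptic of degree two. From $H(\zeta z)=\zeta^2H(z)$ and $\zeta\equiv1$ modulo $L$ we get $H(-1+\zeta z)=\zeta^2H(-1+z)$. So $H$ has a double zero at $-1$, and $1/H(z-1)$ is a multiple of the Weierstrass function of $L$. Since $\rho_{1/f}=\rho_f$, there is a $\gamma>0$ for which $\rho_{\gamma H}$ is the torus solution above, up to a similarity of the plane. Let $\Theta$ be this periodic density, scaled to have mean one. The mean of $\Theta\log\Theta$ is $\E_\triangle$.

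Choose finitely many disjoint closed squares $Q_i\subset\C$, and $c_i>0$ such that $\varrho=\sum c_i^2\one_{Q_i}$ is a probability density. For large $R$, consider the rational function
$$
F_R(z)=\gamma\sum_i\ \sum_{\lambda\in L\cap Rc_iQ_i}g(Rc_iz-\lambda).
$$
Counting poles, its degree is $(2+o(1))R^2/\mathrm{area}(\C/L)$. Its normalized density $\tilde\rho$ has three properties.
\begin{itemize}
\item It is bounded uniformly in $R$. Indeed, in the variable $Rz$ the poles are uniformly separated, the residues are bounded above and below in modulus, and $F_R$ minus the nearest polar part is uniformly bounded.
\item Near an interior point of $Q_i$, the difference $F_R(z)-\gamma H(Rc_iz)$ is holomorphic and $O(R^{-2})$, because $g(z)=O(z^{-4})$. So $\tilde\rho=c_i^2\Theta(Rc_iz)+o(1)$ there.
\item At distance $r\ge C/R$ from the squares, $|F_R'|\le CR^{-2}r^{-5}$.
\end{itemize}
Thus $\tilde\rho/\rho_0$ is uniformly bounded on the sphere and tends to zero outside the squares. Bounded convergence and periodic averaging give
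$$
\E\to\E_\triangle+\int\varrho\log(\varrho/\rho_0)\,d^2x\qquad(R\to\infty).
$$
The last integral is as small as we please if the squares are small, cover most of the sphere, and carry values $c_i^2$ proportional to $\rho_0$ at their centers. Finally, a generic small perturbation of $F_R$ within its degree makes all critical points simple and changes $\E$ arbitrarily little. This proves (C).

\subsection{The spherical derivative of a rational function}\label{Rat}
Let $f$ be rational of degree $d\ge2$, and let $K(f)$ be its Lipschitz constant for the round metric. Barrett and Eremenko \cite{BE} proved that $K(f)\ge c\sqrt d$ with an unspecified $c>1$, and left open whether $K(f)=2$ can occur in degree three or four.\footnote{Their proof rests on work of Tsukamoto \cite{Tsukamoto}, whose explicit bound in the related planar problem improves the trivial one by the factor $1-10^{-100}$.} Section \ref{Cell} gives
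\begin{equation}\label{K}
K(f)^2>\frac{3d-1}2,
\end{equation}
so that it cannot.

To see this, take $\rho=\rho_f$ and the round background, with $\beta=1$, $N=2d-2$, $V=4\pi d$ and $k=1/(2\pi)>k_0$. The function $\hat v=(u-\min u)/(4\pi)$ is positive almost everywhere, and $\Delta\hat v=k\mu-2\nu-\delta_P$. So $v_k-\hat v$ is strictly subharmonic where it is positive, and as before $v_k\le\hat v$. By the computation following \eqref{profile}, $e^{4\pi Z_k}$ has mean $3/2$ on $(0,2\pi)$. Since $\mu(\Omega_k)<V$, \eqref{dom} gives
$$
\frac{K(f)^2}d=e^{-\min u}=\av{e^{4\pi\hat v}}>1+\frac NV\int_0^{2\pi}\big(e^{4\pi Z_k}-1\big)\,dx=1+\frac{d-1}{2d}.
$$

\section{Discussion}
We have found two sources of relative volume entropy in point particle cosmologies. One is the confinement of matter to a set of low dimension, which forces logarithmic growth and accounts for both families in \cite{AC}. The other is the discreteness of matter, whose cost stays above a fixed floor however many particles there are.

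In the limit of many particles, the floor adds to any large scale inhomogeneity. Suppose that $m_j\le-2\pi\beta<0$, that $M\to\infty$, and that $\mu/V$ converges weakly to $\mu_\infty$. Applying (B) to the background proportional to $e^\psi\rho_0$, with $\psi$ smooth, gives
$$
\liminf\E\ge\E_*(\beta)+\int\psi\,d\mu_\infty-\log\int e^\psi d\nu.
$$
The supremum of the last two terms over $\psi$ is the relative entropy of $\mu_\infty$ with respect to $\nu$. This bears on the proposal in \cite{AC} to fit smooth models by minimizing $\E$: in this limit, every fixed smooth model leaves a residue of at least $\E_*(\beta)$.

We have not closed the two percent gap in (C). We expect $\E_\triangle$ to be the true value, since round cells do not tile the plane. The triangular lattice has recently been shown to minimize a large class of pair energies \cite{OpenAI}, but $\E$ is not a pair energy of the particle positions. We also do not know whether the $\log\log n$ in \eqref{curve} can be removed. Finally, both of our arguments use that space is two-dimensional. Is there an entropy floor for a $3+1$-dimensional universe filled with black holes?

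\end{document}
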